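\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\let\epsilon\varepsilon
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\bu}{\bm u}
\newcommand{\bbf}{\bm f}
\newcommand{\bF}{\bm F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\sg}{\mathsf g}
\newcommand{\dirac}{\bm\delta}
\newcommand{\da}{\partial^\alpha}
\newcommand{\am}{{|\alpha|}}
\newcommand{\ug}{{\underline\gamma}}
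\newcommand{\jb}[1]{\langle #1\rangle}

\title{Analytic regularity for all weights and convergent corner expansions
for the Navier-Stokes equations in polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weak solutions of the stationary, incompressible Navier-Stokes
equations in a plane polygon, with no-slip boundary conditions and data of any
size. For weighted analytic forces we prove weighted analytic regularity for
all integrability exponents and for the optimal range of weights. It holds for
all larger noncritical weights after subtraction of finitely many singular
functions. If the force is analytic at a corner, the constants grow only
geometrically with the weight, whatever the angle. For all angles outside a set
of Hausdorff dimension zero, the complete corner expansion, with all terms
generated by the nonlinearity, converges absolutely to the solution. We give
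a lower bound for the radius of convergence which is explicit in the viscosity
and the data.
\end{abstract}

\noindent\textbf{Key words.} Navier-Stokes equations, analytic regularity,
corner singularities, generalized power series, small divisors.

\noindent\textbf{AMS subject classifications.} 35Q30, 35A20, 35C20, 76D03.

\section*{Introduction}
Viscous flow is singular at the corners of a domain, even for smooth data. The
form of the singularity determines the local flow pattern \cite{Moffatt} and
the accuracy of high order and reduced order discretizations \cite{Romor}.

Let $P\subset\mathbb R^2$ be a bounded, simply connected Lipschitz polygon. We
study
\begin{equation}\label{eq:NS}
-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p=\bbf,\quad \nabla\cdot\bu=0
\quad\text{in }P,\qquad \bu=\bm 0\quad\text{on }\partial P .
\end{equation}
Weak solutions $(\bu,p)\in H^1_0(P)^2\times L^2(P)$ exist for all $\nu>0$ and
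$\bbf\in H^{-1}(P)^2$. We do not assume that they are unique.

Finite asymptotic expansions at corners go back to Kondrat'ev
\cite{Kon,KonNS}. Estimates of analytic type in corner-weighted spaces were
obtained for linear problems in \cite{BG,GS,CDN}. Marcati and Schwab \cite{MS}
proved such estimates for \eqref{eq:NS}. In the notation introduced below,
their theorem assumes small data, $2<s<\infty$, and
\begin{equation}\label{eq:MSrange}
|\gamma_i-2/s|<\min(\Lambda_i,1).
\end{equation}
He, Marcati and Schwab \cite{HMS} then treated mixed boundary conditions with
$s=2$, again for small data and with $\gamma_i-2/s<1$.

These results control derivatives of every order, but only at a low weight.
Analyticity at a regular point gives more: the Taylor remainder of order $N$ is
bounded by $C(r/\rho)^N$, with $C$ and $\rho$ independent of $N$. We prove the
corresponding statement at corners. The earlier convergence theorems known to
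us concern linear equations. Gregory \cite{Gregory} proved completeness of the
biharmonic eigenfunctions in a wedge. Costabel, Dalla Riva, Dauge and Musolino
\cite{CDDM} studied convergence of corner expansions for the Laplacian, where
one needs either an arithmetic condition on the angle or a regrouping of terms.
Inertial corrections for particular forced corner flows were computed in
\cite{HLM}.

For \eqref{eq:NS}, the exponents form a semigroup with infinitely many
generators, and they may come close to the Stokes eigenvalues. Moreover, losing
one power of the exponent at each step of the recursion would lead to factorial
growth. In Section~\ref{sec:sector} we introduce a space of superpositions of
powers $z^a\bar z^b$, with a weight modeled on the characteristic determinant,
in which no such loss occurs. We also estimate the small divisors there. In
Section~\ref{sec:polygon} we show that every weak solution with analytic force
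belongs to this space near a corner, and we prove the main theorems.

Several tools are borrowed: nested sets \cite{MN}, dyadic scaling \cite{CDN},
the use of $z$ and $\bar z$ as independent variables \cite{Vekua}, complex
deformation of coordinates \cite{AC,Angenent}, transversality estimates for
Diophantine conditions on curves \cite{Pyartli}, and the principle of Siegel
and Bruno that very small divisors cannot occur in quick succession
\cite{Siegel,Bruno}.

\subsection*{Main results}
Let $P$ have vertices $c_i$ and angles $\omega_i\in(0,2\pi)\setminus\{\pi\}$,
$i=1,\dots,n$. For $\ug\in\mathbb R^n$ put $r^\ug=\prod_i|x-c_i|^{\gamma_i}$.
As in \cite{MS}, $v\in\cK^{\varpi,s}_\ug(P)$ means that, for some $C,A>0$,
\[
\|r^{\am-\ug}\da v\|_{L^s(P)}\le CA^\am\am!\qquad
\text{for all }\alpha\in\mathbb N_0^2 .
\]
For an angle $\omega$, let $\Sigma=\Sigma(\omega)$ be the set of zeros with
$\Re\lambda>1$ of the entire function
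\begin{equation}\label{eq:char}
\frac{\sin^2((\lambda-1)\omega)-(\lambda-1)^2\sin^2\omega}
{\lambda(\lambda-1)^2(\lambda-2)} .
\end{equation}
Put $\Lambda=\min\Re\Sigma-1$ and $\Lambda_i=\Lambda(\omega_i)$. Let
$E=E(\omega)$ be the set of all nonempty finite sums of elements of
$\Sigma\cup\{4,5,6,\dots\}$. In polar coordinates at a corner, a
\emph{singular function of exponent $\mu$} is a finite sum
$r^\mu\sum_k(\log r)^k\Phi_k(\theta)$ with entire functions $\Phi_k$.

The first theorem contains the main theorem of \cite{MS}.

\begin{theorem}\label{th:weights}
Let $1\le s\le\infty$, $\ug\in\mathbb R^n$ and
$\bbf\in\cK^{\varpi,s}_{\ug-2}(P)^2\cap H^{-1}(P)^2$. Let $(\bu,p)$ be any weak
solution of \eqref{eq:NS}.
\begin{enumerate}
\item[(i)] If $\gamma_i-2/s<\Lambda_i$ for all $i$, then
$\bu\in\cK^{\varpi,s}_\ug(P)^2$ and $\nabla p\in\cK^{\varpi,s}_{\ug-2}(P)^2$.
If also $\gamma_i-2/s<1$ for all $i$, then $p\in\cK^{\varpi,s}_{\ug-1}(P)$.
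\item[(ii)] If $\gamma_i-2/s+1\notin\Re\Sigma(\omega_i)\cup\{2\}$, then near
$c_i$ the pair $(\bu,p)$ is a finite sum of singular functions plus an element
of $(\cK^{\varpi,s}_{\gamma_i})^2\times\cK^{\varpi,s}_{\gamma_i-1}$.
\item[(iii)] The range in (i) is optimal. If, for some $i$,
$\gamma_i-2/s>\Lambda_i$, or $\gamma_i-2/s=\Lambda_i$ and $s<\infty$, then
$r^{-\ug}\bu\notin L^s(P)^2$ for suitable, arbitrarily small $\bbf$ as above.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:weights} follows from a combination of classical tools. Our
main contribution is the next two theorems, which let the weight tend to
infinity. They are local. Place a corner of angle $\omega$ at the origin, let
$S_R=P\cap\{r<R\}$ be a sector, and assume that
\begin{equation}\label{eq:force}
\bbf\text{ extends holomorphically to }\{x\in\mathbb C^2:|x|<R\},
\text{ with }|\bbf|\le F .
\end{equation}
For a weak solution $(\bu,p)$ and a constant $c>0$ put
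\begin{equation}\label{eq:radius}
\rho=c\,\min\bigl\{R,\ \nu\|\nabla\bu\|_{L^2(S_R)}^{-1},\
(\nu^2/F)^{1/3}\bigr\}.
\end{equation}

\begin{theorem}\label{th:all}
For every $\omega\in(0,2\pi)\setminus\{\pi\}$ and $\epsilon>0$ there are
$c,C>0$, depending only on $\omega$ and $\epsilon$, with the following
property. Assume \eqref{eq:force} and let $(\bu,p)$ be any weak solution. For
each $N\ge4$ there are $\bu_N$, $p_N$ such that, in $S_\rho$ and for all
$\alpha$,
\begin{equation}\label{eq:main}
\frac r\nu\,|\da(\bu-\bu_N)|+\frac{r^2}{\nu^2}\,|\da(p-p_N)|
\le C^{\am+1}\am!\;r^{-\am}\Bigl(\frac r\rho\Bigr)^N .
\end{equation}
Here $\bu_N$ and, up to an affine function, $p_N$ are finite sums of singular
functions of exponents $\mu-1$ and $\mu-2$ respectively, with $\mu\in E$ and
$\Re\mu<(1+\epsilon)N$.
\end{theorem}

\begin{theorem}\label{th:conv}
There is a set $\mathcal N\subset(0,2\pi)$ of Hausdorff dimension zero such
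that, for $\omega\notin\mathcal N$, the following holds with $c,C$ depending
only on $\omega$. Under \eqref{eq:force}, every weak solution is given in
$S_\rho$ by absolutely convergent series
\[
\bu=\sum_{\mu\in E}\bu_\mu,\qquad p=p_0+\bbf(0)\cdot x+\sum_{\mu\in E}p_\mu,
\qquad \bu_\mu=r^{\mu-1}\bm U_\mu(\theta),\quad p_\mu=r^{\mu-2}P_\mu(\theta),
\]
where $p_0$ is a constant. For all $N\ge4$ and all $\alpha$,
\[
\sum_{\Re\mu\ge N}\Bigl(\frac r\nu|\da\bu_\mu|
+\frac{r^2}{\nu^2}|\da p_\mu|\Bigr)
\le C^{\am+1}\am!\;r^{-\am}\Bigl(\frac r\rho\Bigr)^N .
\]
\end{theorem}

\subsection*{Consequences and limitations}
For every $s$ and every $\gamma\ge3$, Theorem~\ref{th:all} gives
\[
\|r^{\am-\gamma}\da(\bu-\bu_{\gamma+1})\|_{L^s(S_\rho)}
\le A^{\gamma+\am}\am!
\]
with $A$ independent of $\gamma$ and $\alpha$. This is the estimate of
\cite{MS}, made uniform in the weight. By \eqref{eq:main}, the terms of $\bu_N$
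with $\Re\mu<N$ are those of the asymptotic expansion of $\bu$. Thus, at every
angle, this expansion is summed with geometric accuracy by adjusting only the
terms with $N\le\Re\mu<(1+\epsilon)N$. For $\omega\notin\mathcal N$ no
adjustment is needed. In particular, for $\bbf=\bm0$ near the corner, the series
of Moffatt's modes and all their inertial interactions converges.

We do not know whether the unadjusted expansion converges at every angle. It
can contain logarithms, as it does for the Stokes system when $\Sigma$ has a
double point. Our proof also does not decide whether a given angle such as
$\pi/2$ lies in $\mathcal N$. Theorem~\ref{th:all} applies in all these cases.

\section{The Stokes operator and the nonlinearity in a sector}
\label{sec:sector}
This section contains the estimates in a sector. Sections~\ref{sec:pencil} and
\ref{sec:shift} suffice for Theorem~\ref{th:weights}. Sections~\ref{sec:X} and
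\ref{sec:div} prepare Theorems~\ref{th:all} and \ref{th:conv}.

\subsection{Notation and setting}
Fix $\omega\in(0,2\pi)\setminus\{\pi\}$. Let $K=\{r>0,\ |\theta|<\omega/2\}$,
$S_R=K\cap\{r<R\}$ and $K_j=K\cap\{2^{-j-1}<r<2^{-j}\}$. A function is
\emph{clamped} if it vanishes with its normal derivative on
$\theta=\pm\omega/2$. We write $\jb a=1+|a|$ and $\sinc z=(\sin z)/z$. The
symbol $\simeq$ denotes comparability up to constants.

Passing to $(\bu/\nu,p/\nu^2,\bbf/\nu^2)$, we take $\nu=1$. Near a corner,
$\bu=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$ with a clamped
$\psi\in H^2$, and
\begin{equation}\label{eq:psi}
\Delta^2\psi=Q(\psi,\psi)+g,\qquad g=-\curl\bbf,\qquad
Q(\phi,\psi)=\tfrac12\bigl(\nabla^\perp\phi\cdot\nabla\Delta\psi
+\nabla^\perp\psi\cdot\nabla\Delta\phi\bigr).
\end{equation}
For $\psi\in H^2$, $Q(\psi,\psi)$ means $\curl((\bu\cdot\nabla)\bu)$. The
equation is invariant under the \emph{dilations}
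$(\psi,\bbf)\mapsto(\psi(\ell\,\cdot),\ell^3\bbf(\ell\,\cdot))$, $\ell>0$.

Let $\cY^s_\beta$ consist of the functions that belong to
$\cK^{\varpi,s}_{\beta+2/s}(S_R)$ for some $R$. By scaling and Sobolev
embedding, $v\in\cY^s_\beta$ if and only if, for some $A$ and $j_0$,
\[
\Bigl(\sup_\alpha\sup_{K_j}\frac{r^{\am-\beta}|\da v|}{A^\am\am!}
\Bigr)_{j\ge j_0}\in\ell^s .
\]
Hence $\cY^s_\beta\subset\cY^\infty_\beta\subset\cY^s_{\beta'}$ for
$\beta'<\beta$, differentiation lowers $\beta$ by one, and
$\cY^\infty_\beta\cdot\cY^s_{\beta'}\subset\cY^s_{\beta+\beta'}$. If
$\nabla v\in\cY^s_{\beta-1}$ and $\beta\ne0$, radial integration and Young's
inequality for sequences show that $v$ belongs to $\cY^s_\beta$ up to a
constant.

A singular function of exponent $\mu$ lies in $\cY^s_\beta$ for $\beta<\Re\mu$.
Singular functions of distinct exponents are linearly independent. A curl-free
singular field of exponent $\mu-1$ is the gradient of a singular function of
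exponent $\mu$.

\subsection{The operator pencil}\label{sec:pencil}
With $t=\log r$, the sector becomes a strip $\mathbb S$, the operator $r^4Q$
has constant coefficients, and $r^4\Delta^2=\fA(\partial_t)$, where
\[
\fA(\lambda)=(\partial_\theta^2+\lambda^2)(\partial_\theta^2+(\lambda-2)^2):
H^4\cap H^2_0\to L^2 .
\]
The eigenvalues of $\fA$ are the zeros of \eqref{eq:char}, with multiplicities
\cite[Section 7.1]{KMR2}. Let $\cH_\sigma$ be the space of clamped biharmonic
singular functions of exponent $\sigma$. Its dimension is the multiplicity of
$\sigma$. Put $\cZ_\beta=e^{\beta t}(H^4\cap H^2_0)(\mathbb S)$. We use the
following results of Kondrat'ev \cite{Kon}; see also
\cite[Chapters 5 and 6]{KMR1}.

\begin{proposition}\label{pr:K}
\begin{enumerate}
\item[(a)] If no eigenvalue has real part $\beta$, then
$\fA(\partial_t):\cZ_\beta\to e^{\beta t}L^2(\mathbb S)$ is an isomorphism.
\item[(b)] If $\beta<\beta'$ are two such numbers and the right-hand side lies
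in both spaces, the two solutions differ by an element of
$\bigoplus_{\beta<\Re\sigma<\beta'}\cH_\sigma$.
\item[(c)] Each singular function of exponent $\mu-4$ equals $\Delta^2\Psi$ for
a clamped singular function $\Psi$ of exponent $\mu$.
\end{enumerate}
\end{proposition}

For $a,b\in\mathbb C$ let
\[
e_{a,b}=z^a\bar z^b=r^{a+b}e^{i(a-b)\theta},\qquad
e^\pm_{a,b}=\tfrac12(e_{a,b}\pm e_{b,a}),\qquad
F^\pm(a,b)=b\sin a\omega\pm a\sin b\omega .
\]
For $k^\pm_q(\theta)=\frac12(e^{iq\theta}\pm e^{-iq\theta})$, a direct
computation gives the Wronskian
\begin{equation}\label{eq:wronski}
\bigl(k^\pm_{a+b}(k^\pm_{a-b})'-(k^\pm_{a+b})'k^\pm_{a-b}\bigr)(\omega/2)
=F^\pm(a,b).
\end{equation}
The functions $e^\pm_{\lambda,0}$ and $e^\pm_{\lambda-1,1}$ are biharmonic, and
the Wronskian of their angular parts is
\[
D^\pm(\lambda)=F^\pm(\lambda-1,1)=\sin((\lambda-1)\omega)\pm(\lambda-1)\sin\omega .
\]
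We measure its size by
\[
V(\lambda)=\max\bigl(\jb\lambda,e^{\omega|\Im\lambda|}\bigr),\qquad
d(\lambda)=\min(1,\dist(\lambda,\Sigma)).
\]

\begin{lemma}\label{le:spec}
\begin{enumerate}
\item[(a)] No eigenvalue satisfies $1/2\le\Re\lambda\le3/2$. In particular
$\Lambda>1/2$.
\item[(b)] The large points $\sigma\in\Sigma$ are simple and uniformly
separated. If $D^\pm(\sigma)=0$, they satisfy
\[
e^{\omega|\Im\sigma|}\simeq|\sigma|\simeq|(D^\pm)'(\sigma)|,\qquad
\dist\bigl(\omega(\Re\sigma-1),\tfrac\pi2+\pi\mathbb Z\bigr)\le C|\sigma|^{-1/2}.
\]
Each vertical strip of width one contains a bounded number of points of
$\Sigma$, and $\inf\{d(n):n=4,5,\dots\}>0$.
\item[(c)] Let $k$ be the largest multiplicity in $\Sigma$. For
$\Re\lambda\ge5/2$,
\[
|D^\pm(\lambda)|\ge cV(\lambda)d(\lambda)^k,\qquad
\|\fA(\lambda)^{-1}\|_{L^2\to H^4}\le Ce^{C\Re\lambda}d(\lambda)^{-k}.
\]
\end{enumerate}
\end{lemma}
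\begin{proof}
At a zero of $D^\pm$, write $\omega(\lambda-1)=x+iy$. Then
$\sin^2x+\sinh^2y=(x^2+y^2)\sinc^2\omega$. If $|x|\le\omega/2$, then
$\sinc x>|\sinc\omega|$, which forces $\lambda=1$. This is not a zero of
\eqref{eq:char}, so (a) holds.

Every sequence $\lambda\to\infty$ has a subsequence along which
$D^\pm(\lambda+h)/V(\lambda)$ converges, locally uniformly in $h$, to
$c_1e^{i\omega h}\pm c_0$ or to $c_1e^{-i\omega h}\pm c_0$, with
$(c_0,c_1)\ne(0,0)$. Here we use $\sin\omega\ne0$. The product of the two limits
has only simple zeros, and has none unless $c_0c_1\ne0$. Hurwitz's theorem now
gives the simplicity, the separation, the relations $\simeq$ in (b), and the
first bound in (c) for large $\lambda$. For bounded $\lambda$ that bound is
clear. The count in strips follows, as does $|y|\le C\log|\sigma|$. The identity
$|\cos x\sinh y|=|y\sinc\omega|$ then yields the estimate for $\Re\sigma$.
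Finally $|\sin m\omega|<m|\sin\omega|$ for integers $m\ge2$, and
$|\Im\sigma|\to\infty$. Hence $\inf d(n)>0$.

For large $\lambda$ in a sector around the imaginary axis, $\fA(\lambda)^{-1}$
is uniformly bounded \cite{AV}. Elsewhere $|\lambda|\le C\Re\lambda$. There we
solve the differential equation with zero Cauchy data at $\theta=0$, at a cost
$e^{C|\lambda|}$ by Gronwall's inequality. We then correct the boundary values
of the even and odd parts by Cramer's rule, with determinants $D^\pm(\lambda)$.
\end{proof}

\subsection{Analytic regularity shift at a fixed weight}\label{sec:shift}
We need a local estimate which is linear in the size of the data. Let $G_R$
denote either the disc $\{|x|<R\}$ or its upper half.

\begin{lemma}\label{le:local}
Let $\iota\in\{0,1\}$ and let $\psi\in H^2(G_2)$ solve
$\Delta^2\psi=\iota Q(\psi,\psi)+g$, with $\psi=\partial_2\psi=0$ on the flat
side if there is one. Assume $\|\psi\|_{H^2(G_2)}\le\eta$,
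$|\da g|\le\eta A_0^\am\am!$ for all $\alpha$, and $\iota\eta\le1$. Then
$|\da\psi|\le\eta A_1^{\am+1}\am!$ in $G_{1/2}$, where $A_1$ depends only on
$A_0$.
\end{lemma}
\begin{proof}
Since $(\bu\cdot\nabla)\bu\in L^{3/2}$, local elliptic estimates \cite{ADN} give
successively $\psi\in W^{3,3/2}$, $H^3$, $H^4$, and so on. Thus $\psi$ is smooth
on $\overline{G_1}$ and $\|\psi\|_{H^6(G_1)}\le C\eta$. Let $m_k=k!/(k+1)^2$
and $\|\cdot\|_R=\|\cdot\|_{L^2(G_R)}$. We claim that, for $1/2\le R<1$,
\begin{equation}\label{eq:ind}
(1-R)^{l}\|\da\psi\|_R\le C_0\eta A^{l}6^{(\alpha_2-4)_+}m_l,\qquad
l=(\am-3)_+ .
\end{equation}
Choose $C_0$ so that this holds for $\am\le6$ and all $A\ge1$. Suppose that it
holds for $\am\le k+3$, where $k\ge3$, and let $A\ge4A_0$. We have
$\|Q(\phi,\phi')\|_R\le C\|\phi\|_{H^3(G_R)}\|\phi'\|_{H^3(G_R)}$ and
$\sum_j\binom kjm_jm_{k-j}\le Cm_k$. Leibniz' rule therefore gives
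\begin{equation}\label{eq:rhs}
(1-R)^k\|\partial^\beta\Delta^2\psi\|_R\le C\eta A^k6^{\beta_2}m_k,
\qquad|\beta|=k,
\end{equation}
with $C$ independent of $A$ and $k$. Apply the estimate
\[
\|\nabla^4v\|_R\le C\Bigl(\|\Delta^2v\|_{R+h}
+\sum_{j\le3}h^{j-4}\|\nabla^jv\|_{R+h}\Bigr)
\]
to $v=\partial_1^k\psi$ with $h=(1-R)/(k+2)$. For $\am=k+4$ and
$\alpha_2\le4$, it bounds the left side of \eqref{eq:ind} by
$C\eta A^km_{k+1}$, which suffices if $A$ is large. For $\alpha_2\ge5$ we use
$\partial_2^4=\Delta^2-2\partial_1^2\partial_2^2-\partial_1^4$, \eqref{eq:rhs},
and induction on $\alpha_2$. This bounds the left side of \eqref{eq:ind} by
$C/A+3/6$ times the right side. So \eqref{eq:ind} holds for large $A$, and
Sobolev embedding concludes the proof.
\end{proof}

\begin{lemma}\label{le:shift}
Let $\beta>3/4$, $\beta\notin\Re\Sigma$. Let $v\in\cY^\infty_{3/4}$ be clamped,
with $\Delta^2v\in\cY^s_{\beta-4}$. Then $v-h\in\cY^s_\beta$ for some
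$h\in\bigoplus_{1<\Re\sigma<\beta}\cH_\sigma$.
\end{lemma}
\begin{proof}
Let $\chi(r)$ be a cutoff at the vertex, and let $G_j$ be the restriction of
$r^4\Delta^2(\chi v)$ to $K_j$, extended by zero. For small $\epsilon$,
Proposition~\ref{pr:K} gives one solution $v_j$ of $\fA(\partial_t)v_j=G_j$ in
both spaces $\cZ_{\beta\pm\epsilon}$. With norms in the variables $(t,\theta)$,
\[
2^{k\beta}\|v_j\|_{H^4(K_k)}\le C2^{-\epsilon|j-k|}2^{j\beta}\|G_j\|_{L^2}.
\]
Thus $\tilde v=\sum_jv_j\in\cZ_{\beta-\epsilon}$ satisfies
$(2^{k\beta}\|\tilde v\|_{H^4(K_k)})_k\in\ell^s$. Since $\chi v\in\cZ_{2/3}$,
the function $h=\chi v-\tilde v$ has the stated form. It remains to apply
Lemma~\ref{le:local} with $\iota=0$ on a fixed finite cover of each rescaled
$K_k$.
\end{proof}

\subsection{Superpositions of complex powers}\label{sec:X}
Fix $\kappa$ with $1/2<\kappa<\min(1,\Lambda)$ and $\delta\in(0,1/8]$. Constants
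may now depend on $\omega$, $\kappa$ and $\delta$. Put
\[
\mathbb H=\bigl\{(a,b):\ a,b\in\{0\}\cup\{\Re\lambda\ge\kappa\},\
\Re(a+b)\ge1+\kappa\bigr\},\qquad w(a)=\jb aV(a)^3 .
\]
We call $\mu=a+b$ the \emph{degree} of $(a,b)$. Let $X$ be the Banach space of
complex measures $m$ on $\mathbb H$ with finite norm $\|m\|$, and let $[m]$ be
the function that $m$ represents:
\[
\|m\|=\int w(a)w(b)\,\mathrm d|m|,\qquad [m]=\int e_{a,b}\,\mathrm dm .
\]
Let $X'$ be the subspace of measures supported in $\{\Re\mu\ge3\}$. We write
$\dirac_{a,b}$ for point masses and
$\dirac^\pm_{a,b}=\frac12(\dirac_{a,b}\pm\dirac_{b,a})$. Operators defined on
point masses are extended by integration.

The integral $\int z^a\zeta^b\,\mathrm dm$ is holomorphic in
$(\log z,\log\zeta)$ for $|z|,|\zeta|<1$ and $|\arg z|,|\arg\zeta|<3\omega$.
So $[m]$ is analytic in $S_1$ up to the sides, and may be differentiated under
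the integral. If $m$ is supported in $\{\Re\mu\ge N\}$, Cauchy's inequalities
on complex balls of radius $cr$ give
\begin{equation}\label{eq:cauchy}
|\da[m]|\le\|m\|\,C^\am\am!\;r^{-\am}(2r)^N\qquad\text{in }S_{1/2}.
\end{equation}

\subsubsection{Estimate of the nonlinear term}
The functions $\jb\cdot$ and $V$ are submultiplicative. Hence, with $\mu=a+b$,
\begin{equation}\label{eq:w1}
w(\mu)\,V(a)V(b)/V(\mu)\le w(a)w(b).
\end{equation}
If $\Re a,\Re b\ge0$, we also have
\begin{equation}\label{eq:w2}
w(\mu)\,\jb a\jb b\max(\jb a,\jb b)/\jb\mu^2\le2w(a)w(b).
\end{equation}
To see this, let $|b|\le|a|$. It suffices to show that
$V(\mu)\jb a\le2\jb\mu V(a)V(b)$. If $\Im a\,\Im b\ge0$, then $|a|\le|\mu|$ and
this is clear. Otherwise $V(\mu)\le2\max(V(a),V(b))$, while
$\jb a/\jb\mu\le\jb b\le\min(V(a),V(b))$.

\begin{lemma}\label{le:Q}
There is a bounded bilinear map $\sQ:X\times X\to X'$ with
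$\Delta^2[\sQ(m,m')]=Q([m],[m'])$. It sends $(\dirac_{a,b},\dirac_{a',b'})$ to a
multiple of $\dirac_{a+a',b+b'}$.
\end{lemma}
\begin{proof}
With $A=a+a'$ and $B=b+b'$,
\begin{align*}
\nabla^\perp e_{a,b}\cdot\nabla\Delta e_{a',b'}
&=8i\bigl(a'(a'-1)\,bb'-aa'\,b'(b'-1)\bigr)e_{A-2,B-2},\\
\Delta^2e_{A,B}&=16A(A-1)B(B-1)\,e_{A-2,B-2}.
\end{align*}
Define
\[
(q_1,q_2)(a,a')=\frac{(aa',\ a'(a'-1))}{A(A-1)}\qquad\text{if }aa'\ne0 .
\]
Put $(q_1,q_2)=(0,0)$ if $a'=0$, and $(q_1,q_2)=(0,1)$ if $a=0\ne a'$. In all
cases the first expression above is the bilaplacian of
\[
\tfrac i2\bigl(q_2(a,a')q_1(b,b')-q_1(a,a')q_2(b,b')\bigr)e_{A,B}.
\]
If $aa'\ne0$, then $\Re A\ge2\kappa>1$, so $|A(A-1)|\ge c\jb A^2$. By
\eqref{eq:w2}, $w(A)|q_j(a,a')|\le Cw(a)w(a')$. This is trivial if $aa'=0$.
Symmetrization gives $\sQ$.
\end{proof}

\subsubsection{Correction of the boundary values}
For $\lambda\notin\{0,1,2\}$, the four biharmonic powers $e_{\lambda,0}$,
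$e_{\lambda-1,1}$, $e_{1,\lambda-1}$, $e_{0,\lambda}$ have the distinct angular
frequencies $\pm\lambda$, $\pm(\lambda-2)$. So there are unique combinations
$\mathsf e_0(\lambda),\dots,\mathsf e_3(\lambda)$ of the four point masses such
that, for $0\le j\le 3$, the trace of $\partial_\theta^j[\mathsf e_k(\lambda)]$
on $\theta=0$ is $r^\lambda$ if $j=k$ and zero otherwise. Their coefficients are
rational in $\lambda$. We call these four traces the \emph{Cauchy data} of a
function.

\begin{lemma}\label{le:C}
There are bounded linear maps $\sT,\sC:X'\to X$, neither of which changes
$\Delta^2[m]$, with the following properties.
\begin{enumerate}
\item[(a)] $[\sT m]$ has zero Cauchy data.
\item[(b)] $[\sC m]$ is clamped. The map $\sC$ changes degrees by at most
$\delta$ and preserves compactness of supports.
\item[(c)] Suppose that all points of $\Sigma$ are simple. If
$\dirac_{a,b}\in X'$ has degree $\mu\notin\Sigma$, there is a finitely supported
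measure $\sC^0\dirac_{a,b}$ of degree $\mu$ and norm at most
$Cw(a)w(b)/d(\mu)$ which represents a clamped function with bilaplacian
$\Delta^2e_{a,b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\sT\dirac_{a,b}=\dirac_{a,b}-\sum_k(i(a-b))^k\mathsf e_k(\mu)$. The
coefficients of the four point masses in the sum are the Lagrange polynomials
for the nodes $\pm\mu$, $\pm(\mu-2)$, evaluated at $a-b$. Each numerator is a
product of three of the numbers $2a$, $2(a-1)$, $-2b$, $-2(b-1)$. Each
denominator has modulus at least $c\jb\mu^2$. So $\sT$ is bounded by
\eqref{eq:w2}.

For $a,b\in\mathbb C$ with $\Re\mu\ge5/2$ and $\mu\notin\Sigma$, let
\[
\mathsf h(a,b)=\sum_\pm
\frac{F^\pm(a-1,b-1)\,\dirac^\pm_{\mu,0}-F^\pm(a,b)\,\dirac^\pm_{\mu-1,1}}
{D^\pm(\mu)} .
\]
This represents a biharmonic function. By \eqref{eq:wronski} and Cramer's rule,
$e_{a,b}+[\mathsf h(a,b)]$ is clamped. Since $|F^\pm(a,b)|\le2V(a)V(b)$,
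Lemma~\ref{le:spec}(c) and \eqref{eq:w1} give
$\|\mathsf h(a,b)\|\le Cw(a)w(b)d(\mu)^{-k}$. This proves (c), with
$\sC^0\dirac_{a,b}=\dirac_{a,b}+\mathsf h(a,b)$.

For (b), choose $J$ such that each unit disc contains fewer than $J$ points of
$\Sigma$. One of the circles with center $\mu$ and radii $j\delta/J$,
$1\le j\le J$, has distance at least $\delta/(2J)$ from $\Sigma$. Let $\varrho$
be the smallest such radius. Define $\sC\dirac_{a,b}$ as $\dirac_{a,b}$ plus the
mean of $\mathsf h(a+\tau/2,b+\tau/2)$ over $|\tau|=\varrho$. The mean of
$e_{a+\tau/2,b+\tau/2}=r^\tau e_{a,b}$ is $e_{a,b}$. Hence $[\sC\dirac_{a,b}]$ is
a mean of clamped functions, and the bound for $\mathsf h$ shows that $\sC$ is
bounded.
\end{proof}

\subsubsection{Homogeneous solutions}
Let $X_0$ be the space of $m\in X$ for which $[m]$ is clamped and biharmonic.
That such functions have eigenfunction expansions is classical \cite{Gregory}.
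We need the expansion to be bounded in the same norm, with no loss of radius.

\begin{lemma}\label{le:Pi}
There are linear maps $\Pi_\sigma:X_0\to X$, $\sigma\in\Sigma$, such that
\[
[\Pi_\sigma m]\in\cH_\sigma,\qquad\sum_\sigma\|\Pi_\sigma m\|\le C\|m\|,\qquad
[\Pi m]=[m]\quad\text{for }\Pi=\sum_\sigma\Pi_\sigma .
\]
The measure $\Pi_\sigma m$ depends only on $[\Pi_\sigma m]$ and has compact
support in $\{|\mu-\sigma|\le\delta\}$. If $\sigma\ne2$ is simple, it has finite
support and degree $\sigma$.
\end{lemma}
\begin{proof}
\emph{Step 1: expansion for small $r$.} Let $\chi(r)$ be a cutoff equal to $1$
for $r\le1/4$ and to $0$ for $r\ge1/2$. The function
$G=\fA(\partial_t)(\chi[m])$ is smooth with compact support. Its transform
$\hat G(\lambda)=\int e^{-\lambda t}G\,\mathrm dt$ is entire and bounded by
$C\|m\|4^{\Re\lambda}\jb\lambda^{-2}$ for $\Re\lambda\ge1$. We have
\[
\chi[m]=\frac1{2\pi i}\int_{\Re\lambda=1}
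e^{\lambda t}\fA(\lambda)^{-1}\hat G(\lambda)\,\mathrm d\lambda .
\]
Move the contour to the right through vertical lines at a fixed distance from
$\Sigma$. By Lemma~\ref{le:spec}, for small $r$ this gives
$[m]=\sum_\sigma h_\sigma$, where $h_\sigma\in\cH_\sigma$ depends linearly and
continuously on $m$.

A large $\sigma$ is a zero of exactly one of $D^\pm$, and then
$h_\sigma=c_\sigma(e^\pm_{\sigma,0}+\tau_\sigma e^\pm_{\sigma-1,1})$ with
$\tau_\sigma=-k^\pm_\sigma(\omega/2)/k^\pm_{\sigma-2}(\omega/2)$. As
$|\Im\sigma|\to\infty$, the numbers $\tau_\sigma$ accumulate only at
$-e^{i\omega}$ and $-e^{-i\omega}$. So they are bounded and stay away from
$-1$. Lemma~\ref{le:spec}(c), on a small circle around $\sigma$, gives
$|c_\sigma|\le C^{|\sigma|}\|m\|$. We put
$\Pi_\sigma m=c_\sigma(\dirac^\pm_{\sigma,0}+\tau_\sigma\dirac^\pm_{\sigma-1,1})$.

For the finitely many other $\sigma$, the Cauchy data of $h_\sigma$ can be
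written uniquely as $\oint r^\lambda R_k(\lambda)\,\mathrm d\lambda$. Here $R_k$
is a polynomial in $(\lambda-\sigma)^{-1}$ without constant term, and the
integral is over a fixed small circle around $\sigma$. Put
$\Pi_\sigma m=\sum_k\oint R_k(\lambda)\mathsf e_k(\lambda)\,\mathrm d\lambda$.
This represents $h_\sigma$, since a biharmonic function is determined by its
Cauchy data. If $\sigma\ne2$ is simple, we use instead the combination of the
$\mathsf e_k(\sigma)$ with the same data. These finitely many maps are bounded.
Subtracting them, we may assume that only large $\sigma$ occur.

\emph{Step 2: the bound for the coefficients.} Consider the maps
\[
v\mapsto v|_{\theta=0},\qquad
v\mapsto-i\int_{-\infty}^t\partial_\theta v|_{\theta=0}\,\mathrm dt' .
\]
They send $e_{a,b}$ to $e^{\mu t}$ and to $\frac{a-b}\mu e^{\mu t}$. The first
annihilates odd functions of $\theta$, and the second even ones. Fix a sign,
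write $D=D^\pm$, and apply the corresponding map. For large negative $t$ we get
\begin{equation}\label{eq:trace}
\int e^{\mu t}\,\mathrm dn(\mu)=\sum_{D(\sigma)=0}c'_\sigma e^{\sigma t},
\qquad|c'_\sigma|\simeq|c_\sigma|,
\end{equation}
where $\int w\,\mathrm d|n|\le C\|m\|$ by \eqref{eq:w2}. By analytic
continuation, \eqref{eq:trace} holds for large negative $\Re t$ and
$|\Im t|<3\omega$. Let
\[
L_\sigma(\mu)=\Bigl(\frac{\mu\,D(\mu)}{\sigma D'(\sigma)(\mu-\sigma)}\Bigr)^2 .
\]
This function equals $1$ at $\sigma$ and vanishes at the other zeros of $D$. The
identity
\[
\frac{e^{\pm i\omega\mu}-e^{\pm i\omega\sigma}}{\mu-\sigma}
=\pm i\int_0^\omega e^{\pm i(y\mu+(\omega-y)\sigma)}\,\mathrm dy
\]
shows that $D(\mu)/(\mu-\sigma)$ is the Laplace transform of a finite measure on
$[-i\omega,i\omega]$. So $L_\sigma(\partial_t)$ is $\partial_t^2$ composed with a
convolution on $[-2i\omega,2i\omega]$. Applying it to \eqref{eq:trace} yields
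\[
c'_\sigma e^{\sigma t}=\int L_\sigma(\mu)e^{\mu t}\,\mathrm dn(\mu).
\]
By the maximum principle, $|D(\mu)/(\mu-\sigma)|\le CV(\mu)/\jb{\mu-\sigma}$.
Since $w(\sigma)\simeq|\sigma|^4$ and $|D'(\sigma)|\simeq|\sigma|$,
\[
w(\sigma)|L_\sigma(\mu)|\le C\frac{\jb\mu^2V(\mu)^2}{\jb{\mu-\sigma}^2}
\le C\frac{w(\mu)}{\jb{\mu-\sigma}^2}.
\]
The last integral is therefore holomorphic for $\Re t<0$, $|\Im t|<\omega$, and
continuous as $t\uparrow0$. So the identity holds at $t=0$. The sum
$\sum_\sigma\jb{\mu-\sigma}^{-2}$ is bounded uniformly in $\mu$. We conclude that
$\sum_\sigma w(\sigma)|c_\sigma|\le C\|m\|$. The equality $[\Pi m]=[m]$ extends
from small $r$ to $S_1$ by analyticity.
\end{proof}

\subsection{Small divisors}\label{sec:div}
We call $\omega$ \emph{nonresonant} if all points of $\Sigma$ are simple,
$2\notin\Sigma$, and there is $c>0$ such that
\begin{equation}\label{eq:dio}
|\mu+\sigma-\sigma'|\ge c\exp\bigl(-(\Re\mu)^{3/4}\bigr)\qquad
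\text{for all }\mu\in E,\ \sigma,\sigma'\in\Sigma .
\end{equation}
Let $\mathcal N$ consist of $\pi$ and of all angles which are not nonresonant.

\begin{lemma}\label{le:dio}
The set $\mathcal N$ has Hausdorff dimension zero.
\end{lemma}
\begin{proof}
\emph{Step 1: continuation to $\omega=0$.} The numbers $z=\omega(\sigma-1)$ are
the zeros with positive real part of
\[
\Theta(z,\omega)=\frac{\sinc^2z-\sinc^2\omega}{z^2-\omega^2}.
\]
This function is entire on $\mathbb C^2$ and even in $\omega$. The critical
values of $\sinc^2$ are $0$ and the numbers $1/(1+z^2)$ with $\tan z=z$. They
accumulate only at $0$, and the value $1$ is critical only at $z=0$. So the set
$\mathcal C$ of all complex $\omega\ne0$ for which $\sinc^2\omega$ is a critical
value is closed and countable. For $\omega\notin\mathcal C$, including
$\omega=0$, the zeros of $\Theta(\cdot,\omega)$ are simple. For angles outside
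$\mathcal C$ we also have $2\notin\Sigma$.

Fix $\omega_0\in(0,2\pi)\setminus\mathcal C$. Choose a bounded, simply connected
domain $U\subset\mathbb C$ which contains $0$ and $\omega_0$, with
$\overline U\cap\mathcal C=\emptyset$. The derivative $z'(\omega)$ of a zero is
bounded on $\overline U$, uniformly over all zeros. For bounded zeros this
follows by compactness. For large zeros, $|\sin z|=|z\sinc\omega|$ is large, so
$|\sinc'z|=|\sinc\omega|\,|\cot z-1/z|\ge c$, and
$|z'|=|\sinc'\omega/\sinc'z|\le C$. Hence all zeros continue holomorphically to
$U$. Since $\Theta$ is even in $\omega$, they satisfy $z'(0)=0$.

Let $I\subset U$ be a small compact real interval around $\omega_0$. On $I$, the
set $\Sigma$ consists of functions $\sigma_j=1+z_j/\omega$, $j\ge1$, which we
order by their real parts at $\omega_0$. By Lemma~\ref{le:spec},
$|\sigma_j|\simeq\Re\sigma_j\simeq\Re\sigma_j(\omega_0)\ge cj$ on $I$.

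\emph{Step 2: transversality.} Regard each element of $E$ as a formal sum
$\mu=n+\sigma_{j_1}+\dots+\sigma_{j_k}$, with $n\in\{0,4,5,\dots\}$ and
$q=n+k\ge1$. Call $M=\lceil\Re\mu(\omega_0)\rceil$ its size. Then $q\le M$, and
$|\mu|\simeq\Re\mu\simeq M$ on $I$. By the usual bound for the number of
partitions, there are at most $e^{C\sqrt M}$ formal sums of size $M$. Consider
the functions
\begin{equation}\label{eq:h}
h=\omega\mu-l\pi\quad(l\in\mathbb Z)\qquad\text{and}\qquad
h=\omega(\mu+\sigma_i-\sigma_j).
\end{equation}
They are holomorphic on $U$, with $|h'|\le Cq$ and $h'(0)=q$. Thus the functions
$h'/q$ form a normal family, no limit of which vanishes identically. It follows
that there are $k_0$ and $c>0$, independent of $h$, such that
$\max_{1\le k\le k_0}|h^{(k)}|\ge cq$ at every point of $I$.

Since also $|h^{(k)}|\le C_kq$ on $I$ for $k\geq1$, we can split $I$ into a
bounded number of intervals on each of which the real or imaginary part of one
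such derivative has modulus at least $cq/4$. Rolle's theorem and van der
Corput's sublevel estimate show that, for $\epsilon<1$, the set
$\{\omega\in I:|h|<\epsilon\}$ is covered by at most $C$ intervals of length
$C\epsilon^{1/k_0}$.

For the first family in \eqref{eq:h} take $\epsilon=\exp(-M^{3/5})$. For each
$\mu$, at most $CM$ values of $l$ give a nonempty set. For the second family
take $\epsilon=\exp(-M^{7/10})$ and only $i,j\le\exp(M^{2/3})$. For every $t>0$,
the $t$-th powers of the lengths of all the covering intervals are summable. So
the points lying in infinitely many of these intervals form a set of dimension
zero. Remove this set, and the countably many zeros of all the functions
\eqref{eq:h}. At each remaining $\omega\in I$ there is $c>0$ such that
\begin{align}
|\omega\mu-l\pi|&\ge c\exp(-M^{3/5})&&\text{for all }l\in\mathbb Z,
\label{eq:D1}\\
|\mu+\sigma_i-\sigma_j|&\ge c\exp(-M^{7/10})&&\text{for }i,j\le\exp(M^{2/3}).
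\notag
\end{align}

\emph{Step 3: large indices.} Suppose that $J=\max(i,j)>\exp(M^{2/3})$ and
$|\mu+\sigma_i-\sigma_j|<1$. If $J$ is large, then $|\sigma_i|,|\sigma_j|\ge cJ$.
Apply Lemma~\ref{le:spec}(b), and \eqref{eq:D1} for $\mu+\bar\mu\in E$. For large
$J$ this gives
\[
2\omega|\Re(\mu+\sigma_i-\sigma_j)|\ge c\exp(-(2M)^{3/5})-CJ^{-1/2}
\ge\tfrac c2\exp(-(2M)^{3/5}).
\]
Bounded $J$ accounts for finitely many triples $(\mu,i,j)$, and for these the
divisor is not zero. Hence \eqref{eq:dio} holds. Countably many intervals $I$
cover $(0,2\pi)\setminus\mathcal C$, so the lemma follows.
\end{proof}

The next lemma expresses the counting argument of Siegel and Bruno by a weight.

\begin{lemma}\label{le:W}
If $\omega$ is nonresonant, there is $W:E\to[1,\infty)$ with $W=1$ on $\Sigma$
such that, for all $\mu,\mu'\in E$, we have $d(\mu+\mu')>0$ and
\[
W(\mu)\le e^{C(\Re\mu)^{3/4}},\qquad
\frac{W(\mu+\mu')}{d(\mu+\mu')}\le W(\mu)\,e^{C(\Re\mu')^{3/4}}.
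\]
\end{lemma}
\begin{proof}
Decrease $c$ in \eqref{eq:dio} so that $c\le d(n)$ for all integers $n\ge4$. For
$M=1,2,4,\dots$, call $\mu$ \emph{$M$-small} if
$d(\mu)<\frac c2\exp(-M^{3/4})$. We make two observations.
\begin{enumerate}
\item[(1)] If $\mu$ and $\mu+\mu'$ are $M$-small, then $\Re\mu'>M$. This follows
from \eqref{eq:dio} and the triangle inequality.
\item[(2)] If $\mu+\mu'$ is $M$-small, then $\Re(\mu+\mu')>M$. Indeed,
$\mu+\mu'$ is not an integer, so it lies in $E+\Sigma$ and \eqref{eq:dio}
applies. In particular $d(\mu+\mu')>0$ for all $\mu,\mu'\in E$.
\end{enumerate}
With $\sup\emptyset=0$, define
\[
\phi_M(\mu)=\sup\{(1-\Re\mu''/M)_+:\ \mu''\in E,\ \mu+\mu''\text{ is $M$-small}\}.
\]
By (1), $\phi_M(\mu)=0$ if $\mu$ is $M$-small, and in particular on $\Sigma$. By
(2), $\phi_M(\mu)\le\min(1,\Re\mu/M)$. Let $\chi_M$ be $1$ if $\mu+\mu'$ is
$M$-small and $0$ otherwise. Then
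\begin{equation}\label{eq:phi}
\phi_M(\mu+\mu')+\chi_M\le\phi_M(\mu)+\min(1,\Re\mu'/M).
\end{equation}
If $\chi_M=1$, the left side equals $1$, and we take $\mu''=\mu'$ in the
definition of $\phi_M(\mu)$. If $\chi_M=0$, we use $\mu'+E\subset E$ and
$\phi_M\le1$.

Put $\log W=\sum_M(2M)^{3/4}\phi_M$. For $x\ge1$ we have
$\sum_M(2M)^{3/4}\min(1,x/M)\le Cx^{3/4}$. Considering the largest $M$ with
$\chi_M=1$, if there is one, gives
$-\log d(\mu+\mu')\le C+\sum_M(2M)^{3/4}\chi_M$. Multiplying \eqref{eq:phi} by
$(2M)^{3/4}$ and summing proves the lemma.
\end{proof}

\section{The Navier-Stokes equations in a polygon $P$}\label{sec:polygon}
We first treat weighted analytic forces. We then assume \eqref{eq:force}, show
that the stream function is represented by a measure in $X$, and expand that
measure.

\subsection{Weighted analytic forces}
\subsubsection{Base regularity estimate}
Smallness of the data is not needed, because every weak solution becomes small
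under dilation.

\begin{lemma}\label{le:base}
Under the hypotheses of Theorem~\ref{th:weights}, the stream function at each
corner belongs to $\cY^\infty_\beta$ for every $\beta<1$.
\end{lemma}
\begin{proof}
We may assume $\beta>0$. Consider $\psi_j=\psi(2^{-j}\cdot)$ and
$\bbf_j=2^{-3j}\bbf(2^{-j}\cdot)$ on $\hat K=K\cap\{1/4<r<2\}$. Scaling and
Poincar\'e's inequality give, for some $L$ and $A$,
\[
\|\psi_j\|_{H^2(\hat K)}+\|\bbf_j\|_{H^{-1}(\hat K)}\le C2^{-j},\qquad
|\da\bbf_j|\le C2^{Lj}A^\am\am! .
\]
Let $\beta<\beta'<1$. Interpolation between $H^{-1}$ and $H^k$, with $k$ large
and fixed, gives $|\bbf_j|\le C2^{-\beta'j}$ on $\hat K$. On a complex ball of
fixed radius around any $x\in\hat K$, $\bbf_j$ is holomorphic and bounded by
$C2^{Lj}$. Also, $x$ is a vertex of a parallelogram of fixed size and shape
contained in $\hat K$.

Apply the two-constants theorem successively in the two directions of this
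parallelogram, on discs slit along a segment that starts at the center. The
harmonic measure of the slit tends to $1$ at the center. Hence
$|\bbf_j|\le C2^{-\beta j}$ on a smaller complex ball around $x$, whose radius
is independent of $x$ and $j$. By Cauchy's inequalities, Lemma~\ref{le:local}
applies to $\psi_j$ for large $j$, with $\eta=C2^{-\beta j}$, on a fixed finite
cover of $\overline{K_0}$.
\end{proof}

\subsubsection{Analytic regularity}
\begin{proof}[Proof of Theorem~\ref{th:weights}]
Away from the corners, Lemma~\ref{le:local} applies on small discs and half
discs after dilation. So $\bu$, and then $p$, is analytic up to the boundary
there.

Fix a corner and put $\beta_*=\gamma_i-2/s+1$, so that
$g\in\cY^s_{\beta_*-4}$. In both (i) and (ii), $\beta_*\notin\Re\Sigma$. If
$\beta_*<1$, then $\psi\in\cY^s_{\beta_*}$ by Lemma~\ref{le:base}, and the
assertions follow from \eqref{eq:NS}. Let $\beta_*\ge1$. Suppose that
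$\psi-\Psi\in\cY^\infty_\beta$, where $\Psi$ is a finite sum of clamped singular
functions whose exponents are sums of points of $\Sigma$. This holds for
$\beta=3/4$ with $\Psi=0$. Then
\[
Q(\psi,\psi)-Q(\Psi,\Psi)=Q(\psi-\Psi,\psi+\Psi)\in\cY^\infty_{\beta+3/4-4}.
\]
Let $\beta<\beta'<\beta+3/4$, $\beta'\le\beta_*$ and $\beta'\notin\Re\Sigma$.
Proposition~\ref{pr:K}(c) and Lemma~\ref{le:shift} give a sum $\Psi'$ of the same
kind with $\Delta^2\Psi'=Q(\Psi,\Psi)$ and $\psi-\Psi'\in\cY^s_{\beta'}$. We
reach $\beta'=\beta_*$ in finitely many steps.

In the last step,
$\Delta\nabla^\perp\Psi'-(\nabla^\perp\Psi\cdot\nabla)\nabla^\perp\Psi$ is
curl-free. So it equals $\nabla p'$ for a finite sum $p'$ of singular functions.
By \eqref{eq:NS}, $\nabla(p-p')\in\cY^s_{\beta_*-3}$. This proves (ii). In case
(i), all exponents of $\Psi'$ have real part greater than $\beta_*$. Hence
$\psi\in\cY^s_{\beta_*}$ and $\nabla p\in\cY^s_{\beta_*-3}$. If $\beta_*<2$,
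constants belong to $\cY^s_{\beta_*-2}$, and so does $p$.

For (iii), take an eigenfunction $r^\sigma\Phi(\theta)$ at $c_i$ with
$\Re\sigma=1+\Lambda_i$, such that $\Psi_0=\eta\Re(r^\sigma\Phi)\ne0$. Fix a real
linear right inverse $\mathcal R$ of $\Delta^2$ as in Proposition~\ref{pr:K}(c),
and put $\Psi_{k+1}=\Psi_0+\mathcal RQ(\Psi_k,\Psi_k)$. The exponents of
$\Psi_{k+1}-\Psi_k$ have real part at least $(k+2)\Re\sigma$. With $p'$
constructed as above, $(\nabla^\perp\Psi_{k+1},p')$ therefore solves the
equations with a force made of singular fields whose exponents are as large as
we please. These functions extend to $P$ by means of a branch of $\theta$. Let
\[
\chi=\frac{B^N}{B^N+|x-c_i|^{2N}},\qquad
B(x)=\prod_{[y,y']}\bigl(|x-y|+|x-y'|-|y-y'|\bigr),
\]
where the product is over the sides not containing $c_i$. The function $\chi$ is
analytic on $\overline P$ except at the other corners, where it lies in
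$\cY^\infty_N$. It vanishes to order at least $N$ on the sides $[y,y']$, and
$1-\chi$ vanishes to order $2N$ at $c_i$. For large $k$ and $N$, the pair
$(\nabla^\perp(\chi\Psi_{k+1}),\chi p')$ is thus a weak solution, with an
admissible force of size $O(\eta)$. Its velocity has the leading term
$\nabla^\perp\Psi_0$ at $c_i$, so $r^{-\ug}\bu\notin L^s(P)^2$.
\end{proof}

\subsection{Forces analytic at a corner}
Assume \eqref{eq:force}. Dilation by $\ell$ multiplies $\|\nabla\bu\|_{L^2}$ by
$\ell$ and $F$ by $\ell^3$. After dilation by a small multiple of the minimum in
\eqref{eq:radius}, we may therefore assume
\begin{equation}\label{eq:norm}
R=1,\qquad\|\nabla\bu\|_{L^2(S_1)}\le\eta_0,\qquad F\le\eta_0,
\end{equation}
with $\eta_0=\eta_0(\omega)$ small. All further dilations will depend only on
$\omega$ and $\delta$. They are absorbed in the constant $c$ of
\eqref{eq:radius}.

Write $g=\sum g_{jk}z^j\bar z^k$. For $n\ge4$ put
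\[
\sg_n=\sum_{j+k+4=n}\frac{g_{jk}\,\dirac_{j+2,k+2}}{16(j+1)(j+2)(k+1)(k+2)},
\qquad\sg=\sum_n\sg_n ,
\]
so that $\Delta^2[\sg]=g$.

\subsubsection{Representation of weak solutions}
\begin{lemma}\label{le:rep}
Let $\eta>0$ and assume \eqref{eq:norm}. After a dilation depending only on
$\omega$ and $\eta$, we have $|\bbf|\le\eta$ on the complex ball of radius $4$,
$\sum_n\|\sg_n\|\le\eta$, and $\psi=[m_0]$ in $S_1$ for some $m_0\in X$ with
$\|m_0\|\le\eta$.
\end{lemma}
\begin{proof}
The statements on $\bbf$ and $\sg_n$ follow from Cauchy's inequalities. Fix
$\beta$ with $1+\kappa<\beta<\min(2,1+\Lambda)$, and let $H=3\omega+1$.

\emph{Step 1: decay.} Lemma~\ref{le:local} on rescaled annuli gives
$|\da\psi|\le Cr^{1-\am}$ for $\am\le4$ and $r\le1/2$. Hence
$|r^4\Delta^2\psi|\le Cr^2$. By Proposition~\ref{pr:K}, a cutoff of $\psi$ is
bounded in $\cZ_\beta$. Let $\chi(t)$ be a cutoff equal to $1$ for $t\le1$ and to
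$0$ for $t\ge2$. After a dilation, $v=\chi\psi$ is as small as we please in
$\cZ_\beta$, and $g$ is as small as we please on any given complex ball. We have
\begin{equation}\label{eq:v}
\fA(\partial_t)v=\bm 1_{\{t<2\}}\,r^4Q(v,v)+G
\end{equation}
with $G$ small in $e^{\beta t}L^2$. For $t\le1$,
$G=e^{4t}g(e^t\cos\theta,e^t\sin\theta)$.

\emph{Step 2: continuation in $t$.} Let $\xi(t)=\xi_0(t/L)$, where $\xi_0$ is
smooth with values in $[0,1]$, equal to $1$ for $t\le-1$ and to $0$ for $t\ge0$.
For complex $\tau$ with $|\tau|<H+2$, modify \eqref{eq:v} as follows. Replace
$\partial_t$ by $(1+\tau\xi')^{-1}\partial_t$ in the constant coefficient
operators $\fA(\partial_t)$ and $r^4Q$. For $t\le0$, replace $G$ by
$G(t+\tau\xi(t),\theta)$, using the holomorphic expression above.

For $L=L(\omega)$ large, the linear part is a small perturbation of the
isomorphism in Proposition~\ref{pr:K}(a). The bilinear part is bounded from
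$\cZ_\beta\times\cZ_\beta$ to $e^{\beta t}L^2$. The contraction principle gives a
unique small solution $v_\tau\in\cZ_\beta$, holomorphic in $\tau$. For real
$\tau$, the function $v(t+\tau\xi(t),\theta)$ is a small solution, so it equals
$v_\tau$. Cauchy's inequalities at $\tau=0$ now give
\[
\|e^{-\beta t}\partial_t^n\psi\|_{H^4(\{t<-L\})}\le C\,n!\,(H+2)^{-n}.
\]
By the trace and embedding theorems, the Cauchy data
$y_k=\partial_\theta^k\psi|_{\theta=0}$, $k\le3$, extend holomorphically to
$\Re t<-L$, $|\Im t|<H+1$, with $|y_k|\le Ce^{\beta\Re t}$. After another
dilation, they are holomorphic near $Z=\{\Re t\le1,\ |\Im t|\le H\}$, and
$|y_k|\le\eta_1e^{\beta\Re t}$ on $Z$, with $\eta_1$ as small as we please.

\emph{Step 3: the Cauchy problem in $X$.} For real $t<0$, apply Cauchy's formula
on $\partial Z$ to $e^{-(1+\kappa)t}y_k(t)$. Insert
\[
\frac1{t'-t}=\int_0^{e^{i\vartheta}\infty}e^{\zeta(t-t')}\,\mathrm d\zeta ,
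\]
with $\vartheta=\mp\pi/2$ on $\Im t'=\pm H$, and with a small fixed
$\vartheta>0$ on $\Re t'=1$. This gives
$y_k(t)=\int e^{\lambda t}\,\mathrm dn_k(\lambda)$, where $n_k$ is carried by
three rays $\lambda=1+\kappa+\zeta$ which avoid $0$, $1$ and $2$. Its density is
at most $C\eta_1e^{-H|\zeta|}$ on the vertical rays and $C\eta_1e^{-|\zeta|/2}$
on the third. We may assume $3\omega\sin\vartheta<1/2$. Since $H>3\omega$, the
measure $m_*=\sum_k\int\mathsf e_k(\lambda)\,\mathrm dn_k(\lambda)$ lies in $X$,
and $\|m_*\|\le C\eta_1$.

By Lemmas~\ref{le:Q} and \ref{le:C}(a) and the contraction principle,
\[
m_0=m_*+\sT\bigl(\sg+\sQ(m_0,m_0)\bigr)
\]
has a solution with $\|m_0\|\le\eta$, provided that the last dilation is strong
enough. The functions $[m_0]$ and $\psi$ are analytic in $S_1$, solve
\eqref{eq:psi}, and have the same Cauchy data. The equation determines all their
derivatives on $\theta=0$ from these data. Hence $[m_0]=\psi$.
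\end{proof}

\subsubsection{Expansion at an arbitrary angle}
A \emph{tree} is either a leaf $\ell\in\Sigma\cup\{4,5,\dots\}$ or an ordered
pair $T=(T',T'')$ of trees. Let $|T|$ be the sum of the real parts of its leaves.
If $T$ has $k$ leaves, put
\[
I_T=\bigl[\,|T|-(2k-1)\delta,\ |T|+(2k-1)\delta\,\bigr]
\subset\bigl[(1-2\delta)|T|,\ (1+2\delta)|T|\bigr].
\]
There are at most $4^{k-1}$ shapes of trees with $k$ leaves. Only finitely many
trees have $|T|$ below a given bound.

\begin{lemma}\label{le:trees}
After a dilation depending only on $\omega$ and $\delta$, there are $m_T\in X$
with $\sum_T\|m_T\|\le1$ and $\psi=\sum_T[m_T]$ in $S_1$. Each $m_T$ has compact
support in $\{\Re\mu\in I_T\}$. Each $\psi_T=[m_T]$ is a finite sum of clamped
singular functions with exponents $\mu\in E$, $\Re\mu\in I_T$. Moreover,
\begin{equation}\label{eq:tree}
\Delta^2\psi_\sigma=0,\qquad\Delta^2\psi_n=\Delta^2[\sg_n],\qquad
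\Delta^2\psi_{(T',T'')}=Q(\psi_{T'},\psi_{T''}).
\end{equation}
\end{lemma}
\begin{proof}
Use Lemma~\ref{le:rep} with a small $\eta$. The set
$\mathcal M=\{m\in X:[m]=\psi\}$ is closed and contains $m_0$. For
$m\in\mathcal M$ let $\mathsf S(m)=\sC(\sg+\sQ(m,m))$. By \eqref{eq:psi},
$m_0-\mathsf S(m)\in X_0$. So
\[
m\mapsto\mathsf S(m)+\Pi\bigl(m_0-\mathsf S(m)\bigr)
\]
maps $\mathcal M$ into itself. By Lemmas~\ref{le:Q}, \ref{le:C} and \ref{le:Pi},
it is a contraction of $\mathcal M\cap\{\|m\|\le C\eta\}$ for a suitable $C$ and
small $\eta$. Let $m$ be its fixed point. Define
\[
m_\sigma=\Pi_\sigma(m_0-\mathsf S(m)),\qquad m_n=\sC\sg_n,\qquad
m_{(T',T'')}=\sC\sQ(m_{T'},m_{T''}).
\]
Then $m=\sum_\ell m_\ell+\sC\sQ(m,m)$, where the sum is over the leaves, and
$\sum_\ell\|m_\ell\|\le C\eta$. For small $\eta$,
\[
\sum_T\|m_T\|\le\sum_{k\ge1}(4\|\sC\sQ\|)^{k-1}(C\eta)^k\le2C\eta\le1 .
\]
The measure $\sum_Tm_T$ solves the same quadratic equation as $m$. Both are
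small, so they coincide. The statement on supports and \eqref{eq:tree} hold by
construction.

It remains to identify $\psi_T$. For $T=\sigma$ we use Lemma~\ref{le:Pi}.
Otherwise we argue by induction. As $m_T$ has compact support, $\psi_T$ is
clamped and satisfies \eqref{eq:tree} on all of $K$. By
Proposition~\ref{pr:K}(c) and $I_{T'}+I_{T''}\subset I_T$, this equation has a
solution $\Psi$ of the required form. The difference $h=\psi_T-\Psi$ is clamped
and biharmonic. Let $\chi$ be a cutoff at the vertex. Then $\chi h\in\cZ_\beta$
for all $\beta<\min I_T$, and $(\chi-1)h\in\cZ_{\beta'}$ for all
$\beta'>\max I_T$. These two functions have the same bilaplacian. By
Proposition~\ref{pr:K}(b), $h\in\bigoplus_{\Re\sigma\in I_T}\cH_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Choose $\delta$ with $(1+2\delta)/(1-2\delta)\le1+\epsilon$. Let
$\bm v_T=\nabla^\perp\psi_T$ and $\mathcal T_N=\{T:(1-2\delta)|T|<N\}$. The finite
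sum $\bu_N=\sum_{T\in\mathcal T_N}\bm v_T$ has the stated exponents. The measure
$\sum_{T\notin\mathcal T_N}m_T$ has norm at most $1$ and is supported in
$\{\Re\mu\ge N\}$. So \eqref{eq:cauchy} gives the velocity estimate, with
$\rho=1/2$ in the dilated variables.

Let $\bbf_n$ be the homogeneous Taylor term of $\bbf$ of degree $n-3$. Put
\begin{gather*}
\bF_\sigma=\Delta\bm v_\sigma,\qquad\bF_n=\Delta\bm v_n+\bbf_n,\\
\bF_{(T',T'')}=\Delta\bm v_{(T',T'')}
-\tfrac12\bigl((\bm v_{T'}\cdot\nabla)\bm v_{T''}
+(\bm v_{T''}\cdot\nabla)\bm v_{T'}\bigr).
\end{gather*}
Then $\nabla p=\bbf(0)+\sum_T\bF_T$. By \eqref{eq:tree}, each $\bF_T$ is
curl-free. So it is the gradient of a finite sum of singular functions of
exponents $\mu-2$, with $\mu\in E$ and $\Re\mu\in I_T$. By \eqref{eq:cauchy},
Leibniz' rule and the bound on $\bbf$,
\[
\sum_{T\notin\mathcal T_N}|\da\bF_T|\le C^{\am+1}\am!\;r^{-3-\am}(2r)^N .
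\]
Let $p_N$ be the sum of $\bbf(0)\cdot x$, of the potentials of the $\bF_T$ with
$T\in\mathcal T_N$, and of the constant for which $p-p_N$ vanishes at the vertex.
The last estimate, and radial integration when $\alpha=0$, give the bound for the
pressure. Undoing the dilations and the normalization of $\nu$ yields
\eqref{eq:main}.
\end{proof}

\subsubsection{Convergence of the complete expansion}
\begin{proof}[Proof of Theorem~\ref{th:conv}]
By Lemma~\ref{le:dio}, it suffices to treat nonresonant $\omega$. Take
$\delta=1/8$. For a measure with degrees in $E$, let
$\|m\|_W=\int W(a+b)w(a)w(b)\,\mathrm d|m|$, with $W$ from Lemma~\ref{le:W}.

We construct finitely supported measures $\tilde m_T$, with degrees $\mu\in E$,
$\Re\mu\in I_T$, such that $[\tilde m_T]=\psi_T$. Put $\tilde m_\sigma=m_\sigma$.
For the other trees put
\[
m'_n=\sC^0\sg_n,\qquad
m'_{(T',T'')}=\sC^0\sQ(\tilde m_{T'},\tilde m_{T''}),\qquad
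\tilde m_T=m'_T+\Pi(m_T-m'_T).
\]
By \eqref{eq:tree}, $m_T-m'_T\in X_0$. It represents a finite sum of singular
functions with $\Re\mu\in I_T$, so only the $\Pi_\sigma$ with $\Re\sigma\in I_T$
contribute. Thus $\tilde m_T$ has the required properties.

Let $x_T=\log\max(1,\|\tilde m_T\|_W)$. Since $W=1$ on $\Sigma$ and
$\|m_T\|\le1$, Lemma~\ref{le:Pi} gives $\|\tilde m_T\|_W\le C(1+\|m'_T\|_W)$. Now
use Lemmas~\ref{le:Q}, \ref{le:C}(c) and \ref{le:W}, taking $\mu'$ in the last of
these from the smaller subtree. We obtain
\[
x_\ell\le C(\Re\ell)^{3/4}\quad\text{for leaves},\qquad
x_{(T',T'')}\le x_{T'}+x_{T''}+C\min(|T'|,|T''|)^{3/4}.
\]
Every tree has $|T|>3/2$, and $x^{3/4}+y^{3/4}-(x+y)^{3/4}\ge\frac14y^{3/4}$ for
$0<y\le x$. By induction,
\[
x_T\le C_1\bigl(|T|-|T|^{3/4}\bigr)
\]
for a constant $C_1$ depending only on $\omega$. Hence
$\|\tilde m_T\|\le e^{C_1|T|}$.

A dilation by $\varrho<1$ multiplies point masses of degree $\mu$ by
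$\varrho^\mu$. Since $\Re\mu\ge|T|/2$ on the support of $\tilde m_T$, after this
dilation $\|\tilde m_T\|\le q^{|T|}$ with $q=e^{C_1}\varrho^{1/2}$. By
Lemma~\ref{le:spec}(b), we can fix $\varrho=\varrho(\omega)$ so that
\[
\sum_T\|\tilde m_T\|\le
\sum_{k\ge1}4^{k-1}\Bigl(\sum_\ell q^{\Re\ell}\Bigr)^k\le1 .
\]
Let $m^\mu$ be the part of degree $\mu$ of $\sum_T\tilde m_T$, and put
$\bu_\mu=\nabla^\perp[m^\mu]$. Then $\sum_\mu\|m^\mu\|\le1$, and
\eqref{eq:cauchy} gives the assertions on the velocity.

The part of $\sum_T\bF_T$ which is homogeneous of degree $\mu-3$ is
\[
\bF^\mu=\Delta\bu_\mu+\bbf_\mu
-\sum_{\mu'+\mu''=\mu}(\bu_{\mu'}\cdot\nabla)\bu_{\mu''},
\]
where $\bbf_\mu=\bm0$ unless $\mu\in\{4,5,\dots\}$. It is curl-free, and
$2\notin E$. So it is the gradient of $p_\mu=x\cdot\bF^\mu/(\mu-2)$. The estimate
for $\sum|\da p_\mu|$ follows from \eqref{eq:cauchy} and
$\sum_\mu\|m^\mu\|\le1$. Finally $\nabla p=\bbf(0)+\sum_\mu\nabla p_\mu$, which
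gives the expansion of the pressure.
\end{proof}

\section{Conclusion}
The weighted analytic regularity of \cite{MS} holds for every weak solution, for
every integrability exponent, and for the optimal range of weights. For forces
analytic at a corner, the estimates remain of analytic type as the weight tends
to infinity, once the singular terms are subtracted. Outside a set of angles of
Hausdorff dimension zero, the solution is the sum of its corner expansion.

Convergence of the unadjusted expansion at the exceptional angles remains open.
Our proof uses $\sin\omega\ne0$ and $\Lambda>1/2$. It therefore does not cover
slits, nor the mixed boundary conditions of \cite{HMS}.

\end{document}
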